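\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exmp}[thm]{Example}
\newtheorem{question}[thm]{Problem}

\newenvironment{announce}[1]
 {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Subgroups of free Burnside groups]
{Freeness, Large Powers, and the\\ Subgroups of Free Burnside Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup of the free Burnside group $B(m,p)$ need not be a free
Burnside group. We show that when $p$ is a large prime, such a failure
requires many generators or many large powers. Suppose that $k$ words
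contain altogether $s$ maximal periodic subwords of exponent greater
than $p/30$, and that $k+s\leq p/250$. Then they generate a free
Burnside group of rank at most $k$. Nothing is assumed about the lengths
of the words or about their overlaps, and the bound on $k$ is optimal up
to a constant factor.

This partially answers questions of Ivanov on subgroups and retracts of
free Burnside groups. We do not settle the case in which the generators
contain many large powers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Subgroups of free Burnside groups}
For a group $G$, let $G^n$ be the subgroup generated by all $n$-th
powers. The \emph{free Burnside group} of rank $m$ and exponent $n$ is
$B(m,n)=F/F^n$, where $F$ is free of rank $m$. When $m\geq2$ and $n$ is
large and odd, this group is infinite and its abelian subgroups are
cyclic \cite{Adian}. Like a free group, it contains a copy of its
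counterpart of infinite rank \cite{Shirvanyan}. Indeed every noncyclic
subgroup contains such a copy \cite{Atabekyan,Ivanov}, and free subgroups
with the congruence extension property are constructed in \cite{Sonkin}.

These theorems obtain free subgroups by choosing the generators with
care. Much less is known about a subgroup whose generators are given in
advance. The Nielsen--Schreier theorem fails for Burnside groups
\cite{NeumannWiegold}, but the standard counterexamples have finite
index, and the number of generators used to describe them grows with the
exponent.

\subsection{Freeness results}
In Problem~11.36 of the Kourovka Notebook \cite{Kourovka}, S.~V.~Ivanov
asks whether every $2$-generator subgroup of $B(m,n)$ is a Burnside
product of two cyclic groups, and whether every retract is free. For
prime exponent, both questions lead to the following one.

\begin{announce}{Problem}
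Let $p$ be a prime which is large compared with $k$. Is every
$k$-generator subgroup of $B(m,p)$ a free Burnside group?
\end{announce}

A \emph{run} in a reduced word is a maximal periodic subword, and its
\emph{exponent} is its length divided by the length of its period
(Definition~\ref{def:run}). Our main result is the following.

\begin{announce}{Theorem~\ref{thm:main} (Freeness theorem)}
For each $m\geq2$ there is a number $p_0$ such that the following holds
for all primes $p\geq p_0$. Let $w_1,\dots,w_k$ be reduced words which
contain altogether $s$ runs of exponent greater than $p/30$. If
$k+s\leq p/250$, then the subgroup of $B(m,p)$ that they generate is
isomorphic to $B(r,p)$ for some $r\leq k$.
\end{announce}

The words may be arbitrarily long, and they may contain any number of
runs of exponent at most $p/30$. They need not satisfy a small
cancellation condition, and the subgroup of $F$ that they generate need
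not be malnormal or closed under taking roots. The number of generators
is allowed to grow linearly with $p$, and no faster growth is possible.

\begin{announce}{Theorem~\ref{thm:sharp}}
For every prime $p\geq15000$ there are $p+1$ words, with no runs of
exponent greater than $p/30$, which generate a subgroup of $B(m,p)$ that
is not a free Burnside group.
\end{announce}

Theorem~\ref{thm:main} falls short of a full solution of the Problem. A
shortest word for an element of $B(m,p)$ has no run of exponent greater
than $p/2$, but it may have a great many runs of exponent between $p/30$
and $p/2$. Our argument does not apply to such generators.

\subsection{Some applications}
Short words have few large runs, so the Problem has a positive answer up
to a length that is quadratic in the exponent.

\begin{announce}{Corollary~\ref{cor:short}}
Let $p\geq p_0$ be prime. Any set of at most $p/500$ words of total
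length at most $p^2/20000$ generates a free Burnside subgroup of
$B(m,p)$.
\end{announce}

Corollary~\ref{cor:retract} gives the corresponding statement about
retracts. For subgroups of $F$ which are closed under taking roots, we
can allow composite exponents and identify the image exactly.

\begin{announce}{Theorem~\ref{thm:isolated}}
For each $m\geq 2$ there is a number $n_1$ with the following property.
Let $L\leq F$ be closed under taking roots, and let $L$ be generated by
$k$ reduced words whose runs have exponent at most $\tau$, where
$\tau\geq3$. If $n\geq n_1$ is odd and $n>16k\tau$, then
$L\cap F^n=L^n$.
\end{announce}

\subsection{Earlier methods}
The one deep input to the freeness theorem is Coulon's criterion for a
word to be trivial in $B(m,n)$ \cite{Coulon}. It was used to study
automorphisms in \cite{CoulonHilion}. Words without large powers also
appear, together with a small cancellation hypothesis, in the work of
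Coulon and Gruber \cite{CoulonGruber}.

We represent a subgroup by a folded graph \cite{Stallings}, and we
alternately fold it and complete paths that read part of a relator, as
McCammond and Wise do for finite presentations \cite{McCammondWise}.
They control this procedure by counting missing sides of $2$-cells. That
count is infinite for a Burnside presentation, so we count arcs instead.
A new cell adds at most three to our bound on the number of arcs, while
all but $s$ of the cells have six arcs of their own.

The use of long arcs in graphs of bounded rank goes back to Arzhantseva
and Ol'shanskii \cite{ArzOl}. The principle that a high power read in a
graph must cross some arc only once is familiar from one-relator theory
\cite{DuncanHowie,HelferWise,LouderWilton}. We use an elementary version
of it, based on unbordered words, which applies to all the relators
simultaneously.

\subsection{Descriptions of the sections}
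Section~\ref{sec:periods} collects facts about periodic words, and
section~\ref{sec:arcs} describes how a power can be read in a graph.
Section~\ref{sec:carriers} introduces the graphs that carry our subgroup
and bounds their number of cells. Section~\ref{sec:attach} describes two
ways of enlarging such a graph and shows that the process stops. The
freeness theorem is proved in section~\ref{sec:free}. The applications
and the example showing sharpness are in section~\ref{sec:apps}.

\section{Periods and runs}\label{sec:periods}

In this section we fix notation and single out a finite set of words
which will contain the labels of all of our arcs. Throughout, $F$ is the
free group on a fixed alphabet of $m\geq2$ letters. Words are reduced,
and $|w|$ denotes the length of $w$. The group $B(0,n)$ is trivial.

\begin{defn}[Period]\label{def:period}
A word is \emph{unbordered} if none of its nonempty proper prefixes is
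also a suffix. Consider the nonempty cyclically reduced words which are
not proper powers, up to cyclic permutation and inversion. Each class
contains an unbordered word, since the lexicographically least cyclic
permutation is a Lyndon word \cite[Chapter~5]{Lothaire}. We choose one
unbordered word from each class and call the chosen words
\emph{periods}. If $u$ is a period, then a word $z$ is
\emph{$u$-periodic} if $z$ or $z^{-1}$ is a subword of a positive power
of $u$.
\end{defn}

\begin{lem}\label{lem:periodic}
Let $u$ and $v$ be distinct periods.
\begin{enumerate}
\item If $z$ is $u$-periodic and $|z|\geq|u|$, then exactly one of $z$
and $z^{-1}$ occurs in a positive power of $u$, and its position there
is unique modulo $|u|$.
\item If $z$ is both $u$-periodic and $v$-periodic, then $|z|<|u|+|v|$.
\end{enumerate}
\end{lem}

\begin{proof}
The cyclic permutations of $u$ are distinct, and $u$ is not conjugate to
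$u^{-1}$ in $F$. This gives (1). Statement (2) is the theorem of Fine
and Wilf \cite{FineWilf}.
\end{proof}

\begin{defn}[Run]\label{def:run}
A \emph{run} with period $u$ in a word $w$ is an occurrence in $w$ of a
$u$-periodic subword $z$, with $|z|\geq2|u|$, which is not contained in
a longer such occurrence. Its \emph{exponent} is $|z|/|u|$. Runs at
different places in $w$ are counted separately.
\end{defn}

\begin{conv}\label{conv:data}
Until the end of section~\ref{sec:attach} we fix a prime $p\geq1000$ and
nonempty words $w_1,\dots,w_k$. We let $H$ be the subgroup of $B(m,p)$
that they generate, and we put $t=p/30$. A run is \emph{large} if its
exponent exceeds $t$. We let $s$ be the total number of large runs in
the $w_i$, and we assume that
\[
\kappa=k+s\leq p/250 .
\]
\end{conv}

\begin{defn}[Segments and admissible words]\label{def:admissible}
Cut each $w_i$ at both ends of each of its large runs. The resulting
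pieces are the \emph{segments}. A period $u$ is \emph{admissible} if
some segment contains a $u$-periodic subword of length $3|u|$. A word is
\emph{admissible} if it or its inverse is a subword of a segment, or if
it is $u$-periodic of length at most $p|u|$ for some admissible period
$u$. There are only finitely many admissible periods and admissible
words.
\end{defn}

\begin{lem}\label{lem:admissible}
Let $u$ be a period.
\begin{enumerate}
\item A segment which contains a $u$-periodic subword of length greater
than $t|u|$ lies in a large run with period $u$.
\item If $v\neq u$ is an admissible period, then a word which is both
$v$-periodic and $u$-periodic has length at most $t|u|$.
\item If an admissible word contains a $u$-periodic subword of length at
least $3|u|$, then $u$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
The subword in (1) lies in a large run with period $u$. Neither end of
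this run is interior to the segment, so the run contains the segment.

Now let $v\neq u$ be admissible, and let $z$ be both $v$-periodic and
$u$-periodic with $|z|\geq3|u|$. By Lemma~\ref{lem:periodic} we have
$3|u|\leq|z|<|u|+|v|$, so $2|u|<|v|$ and $|z|<2|v|$. Some segment
contains a $v$-periodic word $y$ of length $3|v|$, and $y$ contains $z$
or $z^{-1}$. Thus $u$ is admissible, which is the only case of (3) that
does not follow directly from the definition. If $|z|>t|u|$, then (1)
shows that $y$ is $u$-periodic, contrary to Lemma~\ref{lem:periodic}(2).
Since $t\geq3$, this proves (2).
\end{proof}

\section{Arcs}\label{sec:arcs}

The purpose of this section is Lemma~\ref{lem:spacing}. It implies that
a high power which is read in a graph with few arcs either closes up
early or spends most of its time in long arcs.

\begin{defn}[Folded graph]
Our graphs are finite, connected and based, and their oriented edges are
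labeled by letters. Maps preserve labels and base vertices. A graph is
\emph{folded} if each word labels at most one path starting at each
vertex. There is at most one map between two folded graphs, and it is
locally injective. If $Y$ is folded, then reading labels embeds $\pi_1Y$
in $F$, and $Y$ embeds in the Schreier graph of this subgroup. Every
graph can be folded by a map which is surjective on edges and on
fundamental groups \cite{Stallings}.
\end{defn}

\begin{defn}[Marks and cycles]
Let $u$ be a period and let $Y$ be folded. A path labeled $u^j$ is the
concatenation of $j$ \emph{copies} of $u$, and the initial vertices of
these copies are its \emph{marks}. A \emph{$u$-cycle of degree $d$} is a
closed path labeled $u^d$ whose $d$ marks are distinct. We do not
distinguish between $u$-cycles that differ only in the choice of the
first mark. A path \emph{follows} a cycle if it or its inverse is a
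subpath of a power of that cycle.

Reading $u$ defines an injective partial map on the vertices of $Y$, and
the $u$-cycles correspond to its periodic orbits. Thus a path labeled
$u^j$ with two equal marks follows a $u$-cycle of degree less than $j$.
\end{defn}

\begin{lem}\label{lem:follow}
Let $Q$ be a path with $u$-periodic label and with $|Q|\geq|u|$. Then
$Q$ follows at most one $u$-cycle. If it does follow one, then so does
every path with $u$-periodic label which contains $Q$ or its inverse.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:periodic}(1), the label of $Q$ determines the direction
in which $u$ is read and a vertex of $Q$ at which a copy begins. In a
folded graph this vertex determines the continuation in both directions.
\end{proof}

\begin{defn}[Arcs and passages]
Suppose that a nonempty set of vertices of $Y$, called \emph{nodes}, has
been chosen so that it includes every vertex of valence different from
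$2$. The nodes divide $Y$ into \emph{arcs}. They also divide each
reduced path into \emph{passages}, each of which lies in one arc. A
passage is \emph{entire} if it traverses its whole arc. Only the first
and last passages of a path can fail to be entire. A cycle is divided
cyclically, so all of its passages are entire. A copy of $u$
\emph{begins in} the passage, and in the arc, that contains its first
edge.
\end{defn}

\begin{lem}[Spacing]\label{lem:spacing}
Let $P$ be a $u$-cycle, or a path labeled $u^j$ whose marks are
distinct. Let $\alpha$ be an arc.
\begin{enumerate}
\item If $|\alpha|\geq|u|$, then $P$ has at most one entire passage over
$\alpha$, and at most $|\alpha|/|u|+1$ copies of $u$ begin in it.
\item If $|\alpha|<3|u|$, then at most three copies of $u$ begin in
entire passages over $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $|\alpha|\geq|u|$. By Lemma~\ref{lem:periodic}(1), two
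entire passages over $\alpha$ have the same direction, and copies of $u$
begin at the same places in both. At least one copy begins in each.
Since the marks are distinct, the two passages coincide. This proves
(1), and it proves (2) when $|\alpha|\geq|u|$.

Suppose that $|\alpha|<|u|$ and that two copies begin in entire passages
over $\alpha$ in the same direction. They begin at distinct vertices $x$
and $x'$, with $x$ before $x'$, say. Let $z$ be the label of $\alpha$
from $x$ to $x'$, so that $0<|z|<|u|$. The passage with a mark at $x$
shows that $z$ is a prefix of $u$. The passage with a mark at $x'$ shows
that $z$ is a suffix of $u$. This is impossible since $u$ is unbordered.
Hence at most one copy begins in each direction.
\end{proof}

\section{Carriers}\label{sec:carriers}

We now describe the graphs that will represent $H$. They come equipped
with some closed paths labeled by relators. Such paths cannot be avoided
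even when $s=0$, as the following example shows.

\begin{exmp}
Let $a$ and $b$ be letters, let $q=\lfloor p/30\rfloor$, and let
$w_i=b^{i-1}a^qb^{-i}$ for $1\leq i\leq25$. These words have no large
runs. However $w_1w_2\cdots w_{25}=a^{25q}b^{-25}$, so their folded
graph contains a path reading more than half of the relator $a^p$. In
$B(m,p)$ this path has a shortcut which is not present in the graph.
\end{exmp}

\begin{defn}[Anchored and light cycles]\label{def:light}
Let $Y$ be a folded graph in which each $w_i$ labels a closed path at
the base vertex. Each segment and each large run then determines a path
in $Y$. We take as nodes the endpoints of the paths of the segments,
together with all vertices of valence different from $2$.

A $u$-cycle of degree $p$ is \emph{anchored} if it is followed by the
path of a large run with period $u$. It is \emph{light} if at least
$p/3-2$ of its $p$ copies of $u$ begin in arcs of length at most $t|u|$.
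\end{defn}

\begin{defn}[Carrier]\label{def:carrier}
A \emph{carrier} is a folded graph $Y$ together with a set $\C$ of cycles
of degree $p$ with admissible periods, called \emph{cells}, such that the
following conditions hold.
\begin{enumerate}
\item[(C1)] Each $w_i$ belongs to $\pi_1Y$, and the image of $\pi_1Y$ in
$B(m,p)$ is $H$.
\item[(C2)] Each edge lies on one of the paths $w_i$, on a cell, or on a
cycle of degree $1$ with admissible period.
\item[(C3)] The paths $w_i$ and the cells span $H_1(Y;\Fp)$.
\item[(C4)] Each cell is anchored or light.
\item[(C5)] There are at most $3\kappa$ cells.
\end{enumerate}
For example, folding the bouquet of $k$ circles labeled by the $w_i$
gives a carrier with no cells. We write $c$ for the number of cells and
$a$ for the number of arcs.
\end{defn}

\begin{lem}\label{lem:arcs}
Suppose that $(Y,\C)$ satisfies {\rm(C1)--(C3)}.
\begin{enumerate}
\item The label of each arc is admissible.
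\item If an arc $\alpha$ has a subpath with $u$-periodic label of length
greater than $t|u|$, then $\alpha$ follows a cell with period $u$, or it
is traversed by the path of a large run with period $u$.
\item We have $a\leq3(k+c)+2s-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The paths of segments are reduced and join nodes to nodes, so their
passages are entire. By (C2), each arc is therefore a passage of a
segment, of a cell, or of a cycle of degree $1$ with admissible period.
This gives (1).

If the arc in (2) is a passage of a segment, then we apply
Lemma~\ref{lem:admissible}(1). If it is a passage of a cycle with
admissible period $v$, then $v=u$ by Lemma~\ref{lem:admissible}(2). This
cycle does not have degree $1$, because $|\alpha|>|u|$. Hence it is a
cell.

Let $\rho$ be the rank of $\pi_1Y$. By (C2), only the base vertex can
have valence $1$. The sum over all vertices of the valence minus $2$ is
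$2\rho-2$, so at most $2\rho-1$ vertices have valence greater than $2$.
There are at most $2s+1$ other nodes. Since $a$ is the number of nodes
plus $\rho-1$, we obtain $a\leq3\rho+2s-1$. Finally $\rho\leq k+c$ by
(C3).
\end{proof}

\begin{defn}[Ownership]
A cell with period $u$ \emph{owns} each arc of length at least $3|u|$
that it traverses.
\end{defn}

\begin{lem}\label{lem:own}
Suppose that a cell $C$ with period $u$ owns the arc $\alpha$. Then $C$
traverses $\alpha$ exactly once, and no other cell whose period has
length at most $|u|$ traverses $\alpha$. In particular, no arc has two
owners.
\end{lem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:spacing}(1). Suppose that
a cell $C'$ with period $v$ traverses $\alpha$, where $|v|\leq|u|$. Then
$|\alpha|\geq|u|+|v|$, so $v=u$ by Lemma~\ref{lem:periodic}(2), and
$C'=C$ by Lemma~\ref{lem:follow}.
\end{proof}

The next proposition shows that the bound in (C5) cannot be crossed one
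cell at a time.

\begin{prop}[Counting cells]\label{prop:count}
Suppose that $(Y,\C)$ satisfies {\rm(C1)--(C4)} and that
$c\leq3\kappa+1$. Then
\begin{equation}\label{eq:arcs}
3a\leq0.144\,p+6,
\end{equation}
every cell owns an arc, and $c\leq3\kappa$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:arcs}(3) gives $a\leq12\kappa+2$, and
\eqref{eq:arcs} follows because $\kappa\leq p/250$.

Let $C$ be a cell with period $u$. By Lemma~\ref{lem:spacing}(2), at most
$3a$ of its $p$ copies of $u$ begin in arcs of length less than $3|u|$.
Since $3a<p$, the cell owns an arc. If $C$ is light, then at least
$p/3-2-3a$ copies begin in arcs which are owned by $C$ and have length
at most $t|u|$. At most $t+1$ copies begin in any one of these arcs, by
Lemma~\ref{lem:spacing}(1). Since $p\geq1000$, we have
\[
\frac p3-2-3a\ \geq\ \frac p3-0.144\,p-8\ >\ \frac p6+5\ =\ 5(t+1).
\]
Thus every light cell owns at least six arcs.

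By Lemma~\ref{lem:follow}, each large run anchors at most one cell, so at
least $c-s$ cells are light. Lemma~\ref{lem:own} and
Lemma~\ref{lem:arcs}(3) now give
\[
6(c-s)\leq a\leq3k+3c+2s .
\]
Hence $3c\leq3k+8s\leq9\kappa$.
\end{proof}

\section{Attachments}\label{sec:attach}

In this section we enlarge a carrier until every high power in it closes
up as it does in the Burnside group. Each step attaches a circle and then
folds. We have no control over how much folding takes place, so it is
important that the conditions in Definition~\ref{def:carrier} survive
arbitrary folding.

\begin{defn}[Attachment]
Let $(Y,\C)$ be a carrier, let $x$ be a vertex, and let $z$ be a
cyclically reduced word. To \emph{attach $z$ at $x$}, we add a circle
labeled $z$ at $x$ and fold. We denote the resulting graph by $Y^+$ and
the natural map by $f\colon Y\to Y^+$.

Since $p$ is prime, the image of a cell is either a cycle of degree $p$
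or the $p$-th power of a cycle of degree $1$. In the second case we say
that the cell \emph{degenerates}. We let $f(\C)$ be the set of images of
the cells that do not degenerate.
\end{defn}

\begin{lem}\label{lem:monotone}
With this notation, the following statements hold.
\begin{enumerate}
\item If an edge $e$ lies in the arc $\alpha$ of $Y$, then the arc of
$Y^+$ containing $f(e)$ is traversed by the path $f(\alpha)$.
\item Each cycle in $f(\C)$ is anchored or light.
\item The space $H_1(Y^+;\Fp)$ is spanned by the paths $w_i$, the cycles
in $f(\C)$, and the attached circle.
\end{enumerate}
\end{lem}

\begin{proof}
The map $f$ is locally injective and preserves the endpoints of
segments, so it takes nodes to nodes. Thus $f(\alpha)$ is a reduced path
between nodes, and its passages are entire. This proves (1).

The image of an anchored cell which does not degenerate is anchored. The
image of a light cell which does not degenerate is light by (1), since
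its $p$ copies of the period correspond bijectively to those of the
original cell. This proves (2).

Folding is surjective on homology, and the image of a cell which
degenerates is zero in $H_1(Y^+;\Fp)$. Thus (3) follows from (C3).
\end{proof}

\begin{lem}[Extracting a root]\label{lem:root}
Let $(Y,\C)$ be a carrier containing a $u$-cycle of degree $d$, where
$1<d<p$. Attach $u$ at one of its marks. Then $(Y^+,f(\C))$ is a
carrier.
\end{lem}

\begin{proof}
Let $g$ label a path from the base vertex to the chosen mark. The group
$\pi_1Y^+$ is generated by $\pi_1Y$ and $gug^{-1}$. In $B(m,p)$ the
element $gug^{-1}$ is a power of $gu^dg^{-1}$, so (C1) holds. The new
circle folds onto the image of a copy of $u$ in the old cycle. Hence $f$
is surjective, which gives (C2). In homology, $d$ times the new circle
is the image of the old cycle, and $d$ is invertible modulo $p$. Thus
(C3) and (C4) follow from Lemma~\ref{lem:monotone}. The number of cells
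has not increased.
\end{proof}

\begin{lem}[Adding a cell]\label{lem:cell}
Let $(Y,\C)$ be a carrier, let $u$ be a period, and let
$j=\lceil p/3\rceil$. Suppose that $P$ is a path labeled $u^j$ which has
distinct marks and does not follow a cell with period $u$. Attach $u^p$
at the initial vertex of $P$, and let $C$ be the $u$-cycle in $Y^+$
around which the new circle runs. Put $\C^+=f(\C)\cup\{C\}$ if $C$ has
degree $p$, and $\C^+=f(\C)$ if $C$ has degree $1$. Then $(Y^+,\C^+)$ is
a carrier.
\end{lem}

\begin{proof}
We first show that $u$ is admissible. If every passage of $P$ had length
less than $3|u|$, then Lemma~\ref{lem:spacing}(2) would give
$j\leq3a+6$, where the term $6$ accounts for the first and last
passages. This contradicts \eqref{eq:arcs}. Hence some passage has length
at least $3|u|$, and $u$ is admissible by Lemma~\ref{lem:arcs}(1) and
Lemma~\ref{lem:admissible}(3). Condition (C2) follows.

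Condition (C1) holds because $u^p$ is trivial in $B(m,p)$. Condition
(C3) follows from Lemma~\ref{lem:monotone}(3), since the new circle is
either a cell or zero in homology.

For (C4) it remains to show that if $C$ has degree $p$, then it is
anchored or light. Note that $f(P)$ follows $C$. Call an arc of $Y$
\emph{heavy} if it has a subpath with $u$-periodic label of length
greater than $t|u|$.

Suppose first that some passage $Q$ of $P$ lies in a heavy arc $\alpha$
and has length at least $|u|$. If $\alpha$ followed a cell with period
$u$, then so would $Q$, and then so would $P$ by Lemma~\ref{lem:follow}.
By Lemma~\ref{lem:arcs}(2), the arc $\alpha$ is therefore traversed by
the path $R$ of a large run with period $u$. Since $f(Q)$ follows $C$,
Lemma~\ref{lem:follow} shows that $f(R)$ follows $C$. Thus $C$ is
anchored.

Suppose instead that each passage of $P$ in a heavy arc is shorter than
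$|u|$. Such a passage is not entire, so there are at most two of them,
and at most one copy of $u$ begins in each. Hence at least $j-2$ copies
of $u$ in $P$ begin in arcs which are not heavy. Let $e$ be the first
edge of one of these copies, and let $\beta$ be the arc of $Y^+$
containing $f(e)$. The label of $\beta$ is $u$-periodic because $C$
traverses $\beta$. By Lemma~\ref{lem:monotone}(1), it is also read along
part of an arc which is not heavy. Therefore $|\beta|\leq t|u|$. Since
$j\leq p$, distinct copies in $P$ map to distinct copies in $C$. Thus $C$
is light.

Finally, there are at most $3\kappa+1$ cells in $\C^+$, so (C5) follows
from Proposition~\ref{prop:count}.
\end{proof}

\begin{prop}[Saturation]\label{prop:saturated}
There is a carrier in which every path labeled $u^j$, where $u$ is a
period and $j\geq p/3$, follows either a cell with period $u$ or a
$u$-cycle of degree $1$.
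\end{prop}

\begin{proof}
There are only finitely many carriers up to isomorphism. Indeed the
number of arcs is bounded by \eqref{eq:arcs}, their labels are
admissible, and the cells have admissible periods.

Write $(Y,\C)\leq(Y',\C')$ if there is a map $Y\to Y'$ under which each
cell either goes to a cell or degenerates. The only map from a folded
graph to itself is the identity, so this is a partial order on the set
of isomorphism classes. Choose a maximal carrier $(Y,\C)$.

The attachments in Lemmas~\ref{lem:root} and~\ref{lem:cell} produce
strictly larger carriers. In the first, two distinct marks are
identified. In the second, a path which followed neither a cell with
period $u$ nor a $u$-cycle of degree $1$ is mapped to a path which
follows one of these. Hence neither lemma applies to $(Y,\C)$.

By Lemma~\ref{lem:follow}, it suffices to consider a path $P$ labeled
$u^j$ with $j=\lceil p/3\rceil$. If its marks are distinct, then $P$
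follows a cell with period $u$, since Lemma~\ref{lem:cell} does not
apply. Otherwise $P$ follows a $u$-cycle of degree less than $p$. This
degree is $1$, since Lemma~\ref{lem:root} does not apply.
\end{proof}

\section{Freeness theorem}\label{sec:free}

So far we have used nothing about $B(m,p)$ except that it has exponent
$p$. To see that a saturated carrier accounts for all the relations in
$H$, we need the following result.

\begin{defn}[Elementary move]
A \emph{$(\xi,n)$-elementary move} replaces a reduced word of the form
$gz^jh$, where $j$ is an integer greater than $n/2-\xi$, by the reduced
word representing $gz^{j-n}h$.
\end{defn}

\begin{thm}[Coulon \cite{Coulon}]\label{thm:coulon}
For each $m\geq 2$ there are numbers $n_0$ and $\xi$ such that the
following holds for all odd $n\geq n_0$. A reduced word is trivial in
$B(m,n)$ if and only if some finite sequence of $(\xi,n)$-elementary
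moves takes it to the empty word.
\end{thm}

We may assume that $\xi\geq0$, and we put $n_1=\max\{n_0,6\xi+6\}$.

\begin{lem}\label{lem:moves}
Let $n\geq n_1$ be odd, let $Y$ be a folded graph, and let $K$ be a
normal subgroup of $\pi_1Y$. Suppose that every path labeled $u^j$, where
$u$ is a period and $j\geq n/3$, follows a $u$-cycle $C$ whose degree $d$
divides $n$, and that the conjugacy class determined by $C^{n/d}$ lies in
$K$. Then $\pi_1Y\cap F^n\subset K$.
\end{lem}

\begin{proof}
Suppose that $w=gz^jh$ belongs to $\pi_1Y$ and that an elementary move
replaces it by $w'=gz^{j-n}h$. The word $z$ is cyclically reduced, so it
is a positive power of a cyclic permutation $v$ of $u^{\pm1}$ for some
period $u$. The subpath labeled $z^j$ contains a path labeled $u^{j-1}$
or the inverse of such a path, and $j-1\geq n/3$. By hypothesis and
Lemma~\ref{lem:follow}, the subpath labeled $z^j$ follows a cycle $C$ as
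in the statement. Thus $v^n$ labels a closed path at the end of $g$,
which is a cyclic permutation of $C^{\pm n/d}$. It follows that
$gz^{-n}g^{-1}\in K$, and hence that $w'\in Kw$.

If $w\in\pi_1Y\cap F^n$, then by Theorem~\ref{thm:coulon} a sequence of
moves takes $w$ to the empty word. Every word in the sequence lies in
$Kw$, so $w\in K$.
\end{proof}

\begin{thm}[Freeness theorem]\label{thm:main}
For each $m\geq2$ there is a number $p_0$ such that the following holds
for all primes $p\geq p_0$. Let $w_1,\dots,w_k$ be reduced words which
contain altogether $s$ runs of exponent greater than $p/30$. If
$k+s\leq p/250$, then the subgroup of $B(m,p)$ that they generate is
isomorphic to $B(r,p)$ for some $r\leq k$.
\end{thm}

\begin{proof}
Let $p_0=\max\{n_1,1000\}$. After discarding empty words, we may assume
that we are in the situation of Convention~\ref{conv:data}. Let $(Y,\C)$
be the carrier given by Proposition~\ref{prop:saturated}. Let $X$ be the
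$2$-complex obtained from $Y$ by attaching a disc along each cell, and
let $\Pi=\pi_1X$.

We claim that $\Pi$ is free of rank at most $k$. List the cells as
$C_1,\dots,C_c$ so that the lengths of their periods are nondecreasing.
By Proposition~\ref{prop:count}, we can choose an edge $e_i$ in an arc
owned by $C_i$. By Lemma~\ref{lem:own}, this edge occurs exactly once in
$C_i$ and does not occur in $C_1,\dots,C_{i-1}$. We can therefore
collapse the disc on $C_c$ through $e_c$, then the disc on $C_{c-1}$
through $e_{c-1}$, and so on. What remains is a graph, so $\Pi$ is free.
Its rank $r$ is the dimension of $H_1(X;\Fp)$, and this is at most $k$ by
(C3).

Let $K$ be the kernel of $\pi_1Y\to\Pi/\Pi^p$. It is normally generated
by the cells and by the $p$-th powers of elements of $\pi_1Y$, so
$K\subset F^p$. By Proposition~\ref{prop:saturated}, the hypothesis of
Lemma~\ref{lem:moves} holds with $n=p$. Hence $K=\pi_1Y\cap F^p$, and
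(C1) gives
\[
H\cong\pi_1Y/K\cong\Pi/\Pi^p\cong B(r,p).\qedhere
\]
\end{proof}

\section{Applications and sharpness}\label{sec:apps}

We begin with short generators. The count of runs used here is an easy
instance of the method of Lyndon roots from \cite{Runs}.

\begin{cor}\label{cor:short}
Let $p\geq p_0$ be prime. Any set of at most $p/500$ words of total
length at most $p^2/20000$ generates a free Burnside subgroup of
$B(m,p)$.
\end{cor}

\begin{proof}
Put $t=p/30$. A run with period $u$ and exponent greater than $t$
contains at least $t-3$ positions which lie between two consecutive
copies of $u$, or of $u^{-1}$. Since $u$ is unbordered, the shortest
nonempty square centered at such a position is $u^2$ or $u^{-2}$. Thus
the position determines the run. If the total length of the words is
$\ell$, it follows that
\[
s\leq\frac{\ell}{t-3}\leq\frac{33\,\ell}{p}\leq\frac{p}{500},
\]
and Theorem~\ref{thm:main} applies.
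\end{proof}

\begin{cor}\label{cor:retract}
Let $p\geq p_0$ be prime. Suppose that an endomorphism of $B(m,p)$ sends
the $m$ free generators to words which contain altogether $s$ runs of
exponent greater than $p/30$, where $m+s\leq p/250$. Then its image is a
free Burnside group. In particular, the image of a retraction of this
form is free.
\end{cor}

\begin{proof}
The image is generated by these $m$ words.
\end{proof}

A subgroup $L\leq F$ is \emph{closed under taking roots} if $g^d\in L$
with $d\geq1$ implies that $g\in L$. When the exponent is larger than a
multiple of the product of our two parameters, such a subgroup needs no
attachments at all.

\begin{thm}\label{thm:isolated}
Let $L\leq F$ be closed under taking roots, and let $L$ be generated by
$k$ reduced words whose runs have exponent at most $\tau$, where
$\tau\geq3$. If $n\geq n_1$ is odd and $n>16k\tau$, then
$L\cap F^n=L^n$. Consequently every basis of $L$ maps to a basis of a
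free Burnside subgroup of $B(m,n)$.
\end{thm}

\begin{proof}
We may assume that $L$ is nontrivial. Let $Y$ be the folded bouquet on
the given generators, with nodes the base vertex and the vertices of
valence different from $2$. As in Lemma~\ref{lem:arcs}, there are at most
$3k-1$ arcs, and each is labeled by a subword of a generator or of its
inverse.

Let $P$ be a path labeled $u^j$ with distinct marks. Every passage of $P$
has length at most $\tau|u|$. By Lemma~\ref{lem:spacing}, at most
$\tau+1$ copies of $u$ begin in entire passages over any one arc. The
same bound holds for the first and for the last passage. Thus
\[
j\leq(\tau+1)(3k+1)\leq\frac{16k\tau}{3}<\frac n3 .
\]
Hence every path labeled $u^j$ with $j\geq n/3$ follows a $u$-cycle.
Since $L$ is closed under taking roots and $Y$ embeds in its Schreier
graph, this cycle has degree $1$. Now apply Lemma~\ref{lem:moves} with
$K=L^n$.
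\end{proof}

Finally we show that the bound on $k$ in Theorem~\ref{thm:main} has the
correct order of magnitude. The subgroup below is a standard one. The
only point is that it has generators without large runs.

\begin{thm}\label{thm:sharp}
For every prime $p\geq15000$ there are $p+1$ words, with no runs of
exponent greater than $p/30$, which generate a subgroup of $B(m,p)$ that
is not a free Burnside group.
\end{thm}

\begin{proof}
Since $B(2,p)$ is a retract of $B(m,p)$, we may assume that $m=2$. Put
$q=\lceil\sqrt p\,\rceil$, and map $B(2,p)$ onto $\Z/p\Z$ by sending the
generators to $1$ and $q$. Let $H$ be the kernel. In the corresponding
Schreier graph, every vertex is within distance $2q$ of the base vertex.
A geodesic spanning tree therefore gives $p+1$ generators for $H$, each
of length at most $4q+1\leq p/30$. Such words have no runs of exponent
greater than $p/30$.

By Kostrikin's theorem \cite{Kostrikin}, the finite quotients of $B(2,p)$
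have a largest order $M$. The group $H$ is infinite \cite{Adian}. If it
were a free Burnside group, it would have rank at least $2$, and so it
would have a subgroup of index $M$. Then $B(2,p)$ would have a subgroup
of index $pM$, and hence a finite quotient of order at least $pM$. This
is a contradiction.
\end{proof}

The restriction on $s$ enters through the bound on the number of arcs in
Lemma~\ref{lem:arcs}. A run of exponent close to $p/2$ needs a cell of
its own, and when there are many such cells, Lemma~\ref{lem:spacing} no
longer provides long arcs. We do not know whether the restriction is
necessary.

\begin{question}
Is there a constant $\varepsilon>0$ such that, for all large primes $p$,
every subgroup of $B(m,p)$ with at most $\varepsilon p$ generators is a
free Burnside group?
\end{question}

\begin{thebibliography}{99}

\bibitem{Adian}
S.~I. Adian.
\emph{The Burnside problem and identities in groups}.
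Springer-Verlag, Berlin, 1979.

\bibitem{ArzOl}
G.~N. Arzhantseva and A.~Yu. Ol'shanskii.
The class of groups all of whose subgroups with lesser number of
generators are free is generic.
\emph{Math. Notes}, 59:350--355, 1996.

\bibitem{Atabekyan}
V.~S. Atabekyan.
On subgroups of free Burnside groups of odd exponent $n\geq1003$.
\emph{Izv. Math.}, 73:861--892, 2009.

\bibitem{Runs}
H.~Bannai, T.~I, S.~Inenaga, Y.~Nakashima, M.~Takeda, and K.~Tsuruta.
The ``runs'' theorem.
\emph{SIAM J. Comput.}, 46:1501--1514, 2017.

\bibitem{Coulon}
R.~Coulon.
A criterion for detecting trivial elements of Burnside groups.
arXiv:1211.4267.

\bibitem{CoulonGruber}
R.~Coulon and D.~Gruber.
Small cancellation theory over Burnside groups.
arXiv:1705.09651.

\bibitem{CoulonHilion}
R.~Coulon and A.~Hilion.
Growth and order of automorphisms of free groups and free Burnside
groups.
arXiv:1309.3981.

\bibitem{DuncanHowie}
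A.~J. Duncan and J.~Howie.
The genus problem for one-relator products of locally indicable groups.
\emph{Math. Z.}, 208:225--237, 1991.

\bibitem{FineWilf}
N.~J. Fine and H.~S. Wilf.
Uniqueness theorems for periodic functions.
\emph{Proc. Amer. Math. Soc.}, 16:109--114, 1965.

\bibitem{HelferWise}
J.~Helfer and D.~T. Wise.
Counting cycles in labeled graphs: the nonpositive immersion property
for one-relator groups.
\emph{Int. Math. Res. Not.}, 2016(9):2813--2827, 2016.

\bibitem{Ivanov}
S.~V. Ivanov.
On subgroups of free Burnside groups of large odd exponent.
\emph{Illinois J. Math.}, 47:299--304, 2003.

\bibitem{Kourovka}
E.~I. Khukhro and V.~D. Mazurov, editors.
\emph{Unsolved problems in group theory. The Kourovka Notebook}.
arXiv:1401.0300.

\bibitem{Kostrikin}
A.~I. Kostrikin.
\emph{Around Burnside}.
Springer-Verlag, Berlin, 1990.

\bibitem{Lothaire}
M.~Lothaire.
\emph{Combinatorics on words}.
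Addison-Wesley, Reading, MA, 1983.

\bibitem{LouderWilton}
L.~Louder and H.~Wilton.
Stackings and the $W$-cycles conjecture.
\emph{Canad. Math. Bull.}, 60:604--612, 2017.

\bibitem{McCammondWise}
J.~P. McCammond and D.~T. Wise.
Coherence, local quasiconvexity, and the perimeter of $2$-complexes.
\emph{Geom. Funct. Anal.}, 15:859--927, 2005.

\bibitem{NeumannWiegold}
P.~M. Neumann and J.~Wiegold.
Schreier varieties of groups.
\emph{Math. Z.}, 85:392--400, 1964.

\bibitem{Shirvanyan}
V.~L. Shirvanyan.
Embedding the group $B(\infty,n)$ in the group $B(2,n)$.
\emph{Math. USSR-Izv.}, 10:181--199, 1976.

\bibitem{Sonkin}
D.~Sonkin.
CEP-subgroups of free Burnside groups of large odd exponents.
\emph{Comm. Algebra}, 31:4687--4695, 2003.

\bibitem{Stallings}
J.~R. Stallings.
Topology of finite graphs.
\emph{Invent. Math.}, 71:551--565, 1983.

\end{thebibliography}

\end{document}
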